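\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Prism}{{\boldsymbol{\Delta}}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\Ainf}{\mathrm{A}_{\inf}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
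\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{A gluing approach to crystalline local systems and prismatic $F$-crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guo--Reinecke and Du--Liu--Moon--Shimizu that classifies crystalline $\ZZ_p$-local systems by analytic prismatic $F$-crystals.
The $F$-crystal is obtained from the local system and its $F$-isocrystal by one Beauville--Laszlo gluing along the divisor $[\epsilon^{1/p}]=1$.
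The proof uses no slope theory, no algebraization theorem, no Kisin modules and no Beilinson fiber square, and it does not assume the case of a point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$ and a complete discretely valued extension $K$ of $\QQ_p$ whose residue field $k$ is perfect.
Bhatt and Scholze \cite{BS23} identified the lattices in crystalline representations of $G_K$ with the prismatic $F$-crystals on $\Spf\cO_K$.
The version in families is due to Guo--Reinecke \cite[Thm.~A]{GR24} and, independently, to Du--Liu--Moon--Shimizu \cite{DLMS24}.

\begin{maintheorem}\label{main}
For every smooth $p$-adic formal scheme $X$ over $\cO_K$, \'etale realization is an equivalence of categories
\[
T\colon \Vect^{\an,\varphi}(X_\Prism)\xrightarrow{\ \sim\ }\Loc^{\crys}_{\ZZ_p}(X_\eta).
\]
\end{maintheorem}

In this article we deduce Theorem~\ref{main} directly from the foundations of the prismatic theory, with no restriction on $p$, the ramification or the Hodge--Tate weights.
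We do not treat the cohomological applications given in \cite{GR24}.

\subsection*{Dramatis personae}
The site $X_\Prism$ consists of the bounded prisms $(A,I)$ with a map $\Spf(A/I)\to X$, and carries the flat topology.
Put $U_A=\Spec(A)\setminus V(p,I)$ and $A_\et=A[1/I]^\wedge_p$.
We write $\Vect^\varphi(U_A)$ for the category of vector bundles $M$ on $U_A$ with an isomorphism $\varphi_M\colon(\varphi^*M)[1/I]\to M[1/I]$.
The category of \emph{analytic prismatic $F$-crystals} is
\[
\Vect^{\an,\varphi}(X_\Prism)=\lim_{(A,I)\in X_\Prism}\Vect^\varphi(U_A).
\]
Using finite projective $A_\et$-modules instead gives the \emph{Laurent $F$-crystals}, and base change gives a functor $\cE\mapsto\cE_\et$ to these.
By \cite[Cor.~3.8]{BS23}, Laurent $F$-crystals are tensor equivalent to $\ZZ_p$-local systems on $X_\eta$.
The \emph{\'etale realization} $T(\cE)$ is the local system that corresponds to $\cE_\et$.
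A local system is \emph{crystalline} if it is associated, in the sense of Faltings, with a filtered $F$-isocrystal (Definition~\ref{def-crys}).

\subsection*{Strategy of the proof}
The main issue is essential surjectivity.
Let $L$ be a crystalline local system with $F$-isocrystal $D$, and let $(A,(\xi))$ be the prism of a perfectoid cover on which $L$ is trivial.
Put $\nu=[\epsilon^{1/p}]-1$ and $B=A[\xi/p]^\wedge_p[1/\xi]$.
The crystalline comparison gives an isomorphism $D(B)[1/\nu]\simeq L\otimes B[1/\nu]$.
Now $\xi\equiv p \bmod \nu$, so adjoining $\xi/p$ has no effect modulo $\nu$:
\begin{equation}\label{key}
A[1/p]/\nu\xrightarrow{\ \sim\ }B/\nu .
\end{equation}
By the Beauville--Laszlo theorem, $L\otimes A[1/\nu]$ and $D(B)$ therefore glue to a vector bundle on the \emph{scheme} $U_A=\Spec A[1/\nu]\cup\Spec A[1/p]$.
This is the bundle we want, and its module of sections is
\[
\bigl(L\otimes A[1/\nu]\bigr)\cap D(B).
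\]
To descend it to $X$, we show by an elementary Frobenius estimate that the descent datum of $D$ is algebraic, and we compare it with the descent datum of $L$ at geometric points.
The isomorphism \eqref{key} also reduces full faithfulness to Fontaine's formula $\mathrm{B}_\crys^{G_K}=K_0$.

The external inputs are the Beauville--Laszlo theorem, flat descent on the prismatic site, almost purity, Fontaine's formula, and standard facts about crystals and Banach algebras.
They are stated where they are used.

\begin{remark}[Earlier proofs]
In \cite{GR24}, the bundle is built on the analytic locus of $\Spa(A,A)$ and then algebraized by a theorem of Kedlaya \cite{Ked20}.
It is descended by means of the Beilinson fiber square \cite{AMMN22}, along a cover whose flatness is Bhatt's theorem on absolute integral closures \cite{Bha20}.
The remaining parts of that proof use arc-descent, the work of Liu--Zhu \cite{LZ17}, and a relative form of Fargues's full faithfulness theorem.
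The proof in \cite{DLMS24} starts from Kisin modules \cite{Kis06} at the generic point of the special fiber, as extended by Brinon--Trihan, and spreads them out by an intersection argument.
Guo \cite{Guo26} has recently extended Theorem~\ref{main} to regular $X$, using a prismatic Riemann--Hilbert functor and a purity theorem for Frobenius modules.
For $X=\Spf\cO_K$, Du--Liu \cite{DL21} and Pham \cite{Pha23} avoid the Beilinson fiber square, but still rely on Kisin's theory or on slopes.
We use none of these results.
\end{remark}

\begin{remark}[Borrowed ideas]
The plan of working over a perfectoid cover and showing that a Frobenius invariant descent matrix is algebraic comes from \cite[\S6]{BS23} and \cite[\S4.2]{GR24}.
Lemma~\ref{frobenius} is a rank one case of the contraction argument of Du--Liu, in the form given to it by Pham.
Lemma~\ref{cover} applies Gabber's method for turning almost Cohen--Macaulay algebras into Cohen--Macaulay algebras \cite[\S17.5]{GaRa}.
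Lemma~\ref{trivialize} is the relative form, found in \cite{GR24}, of \cite[Lem.~4.26]{BMS18}, and our proof adapts the latter.
The way we recover a filtration from a lattice is modeled on \cite[\S1.2]{Kis06}.
Finally, comparing $\Ainf$ with $\mathrm{A}_\crys$ modulo small powers of $[\epsilon]-1$ is a familiar device in the Fontaine--Laffaille range \cite{Wac97,Tsu20}.
We do not know of an earlier construction of the bundle from \eqref{key}.
\end{remark}

\subsection*{Outline}
Section~\ref{sec2} proves three short lemmas on period rings and recalls crystalline local systems.
Section~\ref{sec3} sets up descent and shows that \'etale realizations are crystalline.
Section~\ref{sec4} proves full faithfulness and essential surjectivity.

\subsection*{Notation and conventions}
Let $W=W(k)$ and $K_0=W[1/p]$.
Let $\pi\in K$ be a uniformizer with minimal polynomial $E(u)\in W[u]$, and let $C$ be the completion of an algebraic closure $\overline K$.
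Fix a compatible system $\epsilon=(1,\zeta_p,\dots)\in\cO_C^\flat$ of primitive roots of unity.
In $\Ainf=W(\cO_C^\flat)$ and in Fontaine's ring $\mathrm{A}_\crys$, put
\[
q=[\epsilon^{1/p}],\qquad \nu=q-1,\qquad \xi=1+q+\dots+q^{p-1},\qquad t=\log[\epsilon].
\]
These elements satisfy the standard relations
\begin{equation}\label{relations}
\varphi(\nu)=\xi\nu,\qquad \xi\equiv p \bmod \nu,\qquad \xi\equiv\nu^{p-1}\bmod p,\qquad t\in\xi\nu\cdot\mathrm{A}_\crys^\times .
\end{equation}
The prism of a perfectoid $\cO_C$-algebra $S$ is $\Ainf(S)=W(S^\flat)$ with the ideal $\ker\theta=(\xi)$.
The normalization in \cite{GR24} differs from this by one Frobenius twist, which turns $\nu$ into $\mu=[\epsilon]-1$.

We call a prism $(A,I)$ \emph{transversal} if $I=(d)$ is principal and $A/d$ is $p$-torsionfree.
Then $(p,d)$ and $(d,p)$ are regular sequences, $A$ is $p$-adically and $d$-adically complete, and $A[1/d]\to A_\et$ is injective.
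For a vector bundle $M$ on $U_A$ and $f\in\sqrt{(p,I)}$, the module of sections of $M$ over $\Spec A[1/f]$ is denoted by $M[1/f]$.

We call $X=\Spf R$ \emph{small} if it is connected and equipped with an \'etale map to $\Spf\cO_K\langle x_1^{\pm1},\dots,x_n^{\pm1}\rangle$.
Small opens form a basis of every smooth $X$.
For small $X$ we have $R=R_0\otimes_W\cO_K$, where $R_0$ is the \'etale lift of $R/\pi$ over $W\langle x_i^{\pm1}\rangle$.
We give $R_0$ the Frobenius lift with $\varphi(x_i)=x_i^p$.

\subsection*{List of period rings}
To a transversal prism $(A,(d))$ we attach functorially the rings
\begin{gather*}
A_\crys=A[d^m/m!: m\ge1]^\wedge_p\ \longrightarrow\ A_{\max}=A[d/p]^\wedge_p\ \longrightarrow\ B_A=A_{\max}[1/d],\\
B_\dR^+(A)=A[1/p]^\wedge_d\ \subset\ B_\dR(A)=B_\dR^+(A)[1/d].
\end{gather*}
Elements are adjoined inside $A[1/p]$.
Note that $p$ is invertible in $B_A$.
In the formula $\varphi(d)=p\,(\delta(d)+d^p/p)$, the second factor is a unit of $A_\crys$, because $\delta(d)$ is a unit and $d^p/p$ is nilpotent modulo $p$.
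Hence $\varphi$ extends to the three rings in the first row, and it makes $A_\crys$ a $\delta$-ring.

\section{Local systems on the generic fiber}\label{sec2}

\subsection{Period rings of a transversal prism}
We say that a ring map $Q\to Q'$ is an \emph{isomorphism along} $f\in Q$ if $f$ is a nonzerodivisor in both rings and $Q/f\to Q'/f$ is bijective.
By the five lemma, the set of such $f$ is closed under products.

\begin{lemma}\label{glue}
If $Q\to Q'$ is an isomorphism along $f$, then base change is an equivalence
\[
\Vect(Q)\xrightarrow{\ \sim\ }\Vect(Q[1/f])\times_{\Vect(Q'[1/f])}\Vect(Q').
\]
\end{lemma}
\begin{proof}
When $Q'$ is the $f$-adic completion of $Q$, this is the Beauville--Laszlo theorem \cite{BL95}.
In general $Q$ and $Q'$ have the same $f$-adic completion, and we apply that theorem to both.
\end{proof}

\begin{lemma}\label{divisors}
Let $(A,(d))$ be a transversal prism.
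\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item The map $A[1/p]\to A_{\max}[1/p]$ is an isomorphism along $d$.
Consequently there is a natural map $B_A\to B_\dR(A)$, under which the preimage of $B_\dR^+(A)$ is $A_{\max}[1/p]$.
Moreover $A\subset A_{\max}$ and $A\cap d^mA_{\max}=d^mA$ for all $m$.
\item Given a map of prisms $\Ainf\to A$, the map $A[1/p]\to B_A$ is an isomorphism along $\nu$.
Moreover $A/\nu$ is $p$-torsionfree and $p$-complete, and $\nu$ is a unit in $A_\et$ and in $B_\dR^+(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The ring $A[Y]/(pY-d)$ is $p$-torsionfree because $(p,d)$ is a regular sequence.
It is therefore $A[d/p]$, with $Y=d/p$.
Thus $A_{\max}/p=(A/(p,d))[Y]$, and monic polynomials in $Y$ are nonzerodivisors in $A_{\max}$.
Every element of $A_{\max}$ is a sum $\sum a_jY^j$ with $a_j\in A$ tending $p$-adically to zero, so
\[
A_{\max}=A+YA_{\max}=A+(Y-1)A_{\max}.
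\]

(i) The element $d=pY$ is a nonzerodivisor, and $A[1/p]/d\to A_{\max}[1/p]/d$ is surjective.
The map $A_{\max}\to A/d$ with $Y\mapsto0$ provides a left inverse.
Hence $A[1/p]/d^m\simeq A_{\max}[1/p]/d^m$ for all $m$.
The other claims follow, since each $A/d^m$ is $p$-torsionfree and $\bigcap_m d^mA=0$.

(ii) Take $d=\xi$.
By \eqref{relations}, the sequence $(p,\nu)$ is regular, and $\nu$ is a unit in $A_\et$ and in $B_\dR^+(A)$.
So $A/\nu$ is $p$-torsionfree, and being derived $p$-complete, it is $p$-complete.
Since $\nu^{p-1}/p\in Y+A$, the element $\nu$ is a nonzerodivisor in $A_{\max}$.
Since $p(Y-1)\in\nu A$, the map $A[1/p]/\nu\to A_{\max}[1/p]/\nu$ is surjective.
The map $A_{\max}\to A/\nu$ with $Y\mapsto1$ provides a left inverse.
Finally, $\xi\equiv p$ is already invertible in these quotients.
\end{proof}

\begin{lemma}[cf.\ \cite{DL21,Pha23}]\label{frobenius}
Let $(A,(d))$ be a transversal prism, and let $\eta$ generate $d^rA$ for some $r\ge0$.
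If $y\in A_{\max}[1/p]$ satisfies $\varphi(y)=\eta y$, then $y\in A[1/p]$.
\end{lemma}
\begin{proof}
Write $P=A_{\max}$.
Let $P'\subset P$ be the ring of sums $\sum a_j(d^p/p)^j$ with $a_j\in A$ tending $p$-adically to zero.
Splitting a sum at the index $m$ gives
\[
p^mP\subset A+d^mP,\qquad p^mP'\subset A+d^{pm}P .
\]
From $\varphi(d/p)=\delta(d)+d^p/p$ we get $\varphi(P)\subset P'$ and $\varphi(d)\in pP'$.
Therefore
\[
\varphi(A+d^mP)\subset A+d^{pm}P .
\]

After multiplying $y$ by a power of $p$, we have $y\in A+d^{r+1}P$.
Suppose that $y\in A+d^mP$ for some $m>r$.
Then $\eta y=a+d^{pm}b$ with $a\in A$ and $b\in P$, and $a\in A\cap d^rP=d^rA$.
Dividing by $\eta$ gives $y\in A+d^{pm-r}P\subset A+d^{m+1}P$.
So for all $m>r$ there is an $a_m\in A$ with $y-a_m\in d^mP$.
As $a_{m+1}-a_m\in A\cap d^mP=d^mA$, the $a_m$ converge $d$-adically to some $a_\infty\in A$.
Then $y-a_\infty\in\bigcap_m d^mP\subset\bigcap_m p^mP=0$.
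\end{proof}

\subsection{Filtered \texorpdfstring{$F$}{F}-isocrystals}
We recall the standard formalism; see \cite[\S6]{BO78} and \cite[\S2]{Ogu84}.
Isocrystals on the special fiber $X_s$ are understood Zariski locally.
For quasi-compact $X$ they form the isogeny category of coherent crystals \cite[Lem.~0.7.5]{Ogu90}.

A \emph{thickening} is a $p$-complete $p$-torsionfree ring $P$ with a divided power ideal $J\ni p$ and a map $\alpha\colon\Spec P/J\to X$ that lands in a small open.
It is a \emph{$\delta$-thickening} if $P$ is given a Frobenius lift.
Two examples are $R_0\to R/\pi$ and, for a transversal prism $A$ over a small open, $A_\crys\to A/(p,I)$.

An $F$-isocrystal $D$ on $X_s$ assigns to each thickening a finite projective $P[1/p]$-module $D(P)$, compatibly with base change.
Here one uses Dwork's trick: $\alpha$ is replaced by its composite with a power of Frobenius, which factors through $X_s$.
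On $\delta$-thickenings there are natural isomorphisms $\varphi^*D(P)\simeq D(P)$.
We need the following routine converse; compare \cite[Ex.~4.7]{BS23}.

\begin{lemma}\label{delta}
Suppose given, for each $\delta$-thickening $P$, a finite projective $P[1/p]$-module $\cF(P)$ with an isomorphism $\varphi^*\cF(P)\simeq\cF(P)$, compatibly with base change along $\delta$-maps.
Then $\cF$ is the restriction of an $F$-isocrystal, which is unique up to unique isomorphism.
\end{lemma}
\begin{proof}
The Frobenius lift is a $\delta$-map from $(P,\alpha)$ to $(P,\alpha\circ\mathrm{Frob})$.
So Dwork's trick applies to $\cF$, and it suffices to consider thickenings over $X_s$.
By the uniqueness claim we may assume that $X$ is small.

Let $P^j$ be the coproduct, among thickenings, of $P$ with $j$ copies of $R_0$.
Then $P^1$ is the completed divided power polynomial algebra over $P$ on $y_i=x_i-\tau_i$, where $\tau_i\in P$ lifts the image of $x_i$ in $P/J$.
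As $x_i^p-\varphi(\tau_i)\equiv y_i^p\equiv0\bmod p$, the $P^j$ are again $\delta$-thickenings.
For $P=R_0$, this shows that $\cF(R_0)$ carries a divided power stratification compatible with Frobenius.
It thus defines an $F$-isocrystal $D$, and this is the only possible choice.
For general $P$, the diagram $P\to P^1\rightrightarrows P^2$ is a split equalizer.
Hence $\cF(P)$ and $D(P)$ are the equalizer of the same two maps $\cF(R_0)\otimes_{R_0}P^1\rightrightarrows\cF(R_0^1)\otimes_{R_0^1}P^2$.
\end{proof}

An $F$-isocrystal $D$ has an underlying vector bundle with flat connection $(V,\nabla)$ on $X_\eta$.
A \emph{filtration} on $D$ is a locally finite, separated and exhaustive decreasing filtration of $V$ by subbundles, with $\nabla(\Fil^jV)\subset\Fil^{j-1}V\otimes\Omega^1$.
If $X$ is small, then $V=D(R_0)\otimes_{K_0}K$, and we write $\nabla_i=\nabla_{\partial/\partial x_i}$.

\begin{construction}\label{fil}
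Let $X$ be small, let $D$ be a filtered $F$-isocrystal, and let $A\in X_\Prism$ be transversal.
Put
\[
D(B_A)=D(A_\crys)\otimes B_A,\qquad D_\dR(A)=D(A_\crys)\otimes B_\dR(A).
\]
Choose a lift $s\colon R_0\to A$ of $R_0\subset R\to A/I$.
By Dwork's trick, $D$ is pulled back along the retraction $\Spec R/p\to X_s$ given by $R_0\subset R$.
So $s$ induces identifications
\begin{equation}\label{evaluate}
D(A_\crys)=D(R_0)\otimes_{R_0,s}A_\crys,\qquad D_\dR(A)=V\otimes_{R[1/p],s}B_\dR(A).
\end{equation}
In the second one, $s$ is extended $K$-linearly, using that $B_\dR^+(A)$ is canonically a $K$-algebra by Hensel's lemma.
Define
\[
\Fil^0D_\dR(A)=\sum_j\Fil^jV\otimes_sI^{-j}B_\dR^+(A).
\]
The identifications for two lifts $s,s'$ are related by Taylor's formula
\begin{equation}\label{taylor}
v\otimes_{s'}1=\sum_{m\in\mathbf N^n}\nabla^m(v)\otimes_s\frac{(s'(x)-s(x))^m}{m!}.
\end{equation}
Since $s'(x_i)-s(x_i)\in I$ and $\nabla_i$ lowers the filtration by at most one step, $\Fil^0D_\dR(A)$ does not depend on $s$.
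In particular, it commutes with base change along all maps of transversal prisms over $X$.
\end{construction}

\subsection{Crystalline local systems}
The pro-\'etale site of $X_\eta$ has a basis of affinoid perfectoid spaces $\Spa(S[1/p],S)$ that lie over $C$ and over a small open of $X$.
With $A=\Ainf(S)$, the usual period sheaves $\BB_\crys$ and $\BB_\crys(D)$ take the values $A_\crys[1/t]$ and $D(A_\crys)[1/t]$ on such a space.
Likewise $\BB_\dR^+$, $\BB_\dR(D)$ and $\Fil^0\BB_\dR(D)$ take the values $B_\dR^+(A)$, $D_\dR(A)$ and $\Fil^0D_\dR(A)$.
These sheaves do not depend on the coordinates.

\begin{definition}[\cite{Fal89}]\label{def-crys}
A $\ZZ_p$-local system $L$ on $X_\eta$ is \emph{crystalline} if there are a filtered $F$-isocrystal $D$ and a Frobenius equivariant isomorphism
\[
c\colon\BB_\crys(D)\xrightarrow{\ \sim\ }L\otimes\BB_\crys
\]
whose base change to $\BB_\dR$ carries $\Fil^0\BB_\dR(D)$ onto $L\otimes\BB_\dR^+$.
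\end{definition}

\begin{remark}
As $\Fil^j=t^j\Fil^0$, the last condition says that $c$ is a filtered isomorphism over $\BB_\dR$.
In \cite{GR24} it is imposed over $\BB_\crys\otimes_{K_0}K$, with the filtration induced from $\BB_\dR$.
In a local basis that splits $\Fil^\bullet V$, the two versions are the same condition on the matrix entries of $c$ and $c^{-1}$.
\end{remark}

\begin{construction}\label{universal}
Let $X=\Spf R$ be small.
Inside an algebraic closure of its function field containing $\overline K$, let $\overline R$ be the union of the finite normal $R$-algebras that are \'etale after inverting $p$.
Put
\[
G=\mathrm{Gal}\bigl(\overline R[1/p]/R[1/p]\bigr),\qquad \bS=\overline R^\wedge_p,\qquad \bA=\Ainf(\bS).
\]
Then $\Spa(\bS[1/p],\bS)\to X_\eta$ is an affinoid perfectoid pro-\'etale $G$-torsor.
Every $\ZZ_p$-local system $L$ is trivial on it, and we write $\bL$ for the resulting representation of $G$.
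If $L$ is crystalline, then $c$ gives a $G$-equivariant isomorphism $D(\bA_\crys)[1/t]\simeq\bL\otimes\bA_\crys[1/t]$.
We will use that any two $R$-algebra maps from $\bS$ to a $p$-complete valuation ring of characteristic zero differ by an element of $G$.
\end{construction}

\section{Prismatic \texorpdfstring{$F$}{F}-crystals on the analytic locus}\label{sec3}

\subsection{Lattices and descent}
We use the following two foundational results.

\begin{enumerate}[label=\upshape(D\arabic*),leftmargin=*]
\item\label{D1} The assignments $A\mapsto\Vect(U_A)$ and $A\mapsto\Vect(A_\et)$ are stacks on $X_\Prism$.
The first statement is due to Drinfeld and Mathew \cite[Thm.~7.8]{Mat22}; see also \cite[Thm.~2.2, Prop.~2.7]{BS23}.
\item\label{D2} Let $X=\Spf R$, and let $R\to S$ be a quasi-syntomic cover by a perfectoid ring.
Then $\Ainf(S)$ covers the final object of the topos of $X_\Prism$.
Its \v Cech nerve consists of the initial prisms $\Prism_{S^j}$ of the completed tensor powers $S^j$ of $S$ over $R$ \cite[Prop.~7.2, 7.10, 7.11]{BS22}.
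By the Hodge--Tate comparison, $\Prism_{S^j}/I$ is $p$-completely flat over $S^j$, so these prisms are transversal.
\end{enumerate}

For vector bundles $N,N'$ on $U_A$ we have $\Hom(N[1/I],N'[1/I])=\colim_h\Hom(I^h\otimes N,N')$.
Filtered colimits commute with finite limits, so \ref{D1} implies that $A\mapsto\Vect^\varphi(U_A)$ is a stack as well.
In particular, analytic prismatic $F$-crystals glue along open covers of $X$.

\begin{lemma}\label{cover}
Let $X=\Spf R$ be small.
There is a perfectoid $\bS$-algebra $\widetilde S$ such that $R\to\widetilde S$ is a quasi-syntomic cover.
\end{lemma}
\begin{proof}
Let $R_\infty=R\,\widehat\otimes_{\cO_K\langle x_i^{\pm1}\rangle}\,\cO_C\langle x_i^{\pm1/p^\infty}\rangle$, a perfectoid quasi-syntomic cover of $R$.
A choice of roots of the $x_i$ makes $\bS[1/p]$ a completed filtered colimit of finite \'etale $R_\infty[1/p]$-algebras.
Almost purity \cite[Thm.~7.9]{Sch12} says that a finite \'etale map of perfectoid $C$-algebras is almost finite \'etale on power-bounded elements.
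So $\bS/p$ is almost flat over $R_\infty/p$.
Hence, for every $R/p$-module $N$, the group $\Tor_1^{R/p}(N,\bS/p)$ is killed by all $p^{1/p^j}$.
Following Gabber, put
\[
\widetilde S=\Bigl(\bigl(\textstyle\prod_{j\ge0}\bS\bigr)[1/\omega]\Bigr)^\wedge_p,\qquad \omega=(p^{1/p^j})_{j\ge0}.
\]
This ring is $p$-torsionfree.
The Frobenius $\widetilde S/p^{1/p}\to\widetilde S/p$ is bijective, because this property of $\bS$ passes to products and localizations.
So $\widetilde S$ is perfectoid \cite[Lem.~3.10]{BMS18}.

As $R/p$ is noetherian, $\Tor_1^{R/p}(N,-)$ commutes with products for finitely generated $N$.
Thus $\omega$ kills $\Tor_1^{R/p}(N,\prod\bS/p)$, and $\widetilde S/p$ is flat over $R/p$.
Let $\mathfrak m\subset R$ be a maximal ideal.
By smoothness it lifts to a point of $X$ over an unramified extension of $\cO_K$.
This point extends to a map $\bS\to\cO_C$ that sends $\mathfrak m$ into $\pi\cO_C$.
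The image of $\omega$ in $\prod\cO_C/\pi$ is not nilpotent, so $\widetilde S/\mathfrak m\widetilde S\ne0$.
Hence $\widetilde S/p$ is faithfully flat over $R/p$.

Finally, the $p$-completed cotangent complex of a map of perfectoid rings vanishes \cite[Lem.~3.14]{BMS18}.
So that of $R\to\widetilde S$ is the base change of that of $R\to R_\infty$, and has $p$-complete Tor-amplitude in $[-1,0]$.
\end{proof}

Let $A\in X_\Prism$ be transversal.
For every vector bundle $N$ on $U_A$, the maps
\begin{equation}\label{injective}
H^0(U_A,N)\to N[1/I]\to N\otimes A_\et
\end{equation}
are injective.
If $\cL$ is a Laurent $F$-crystal, a \emph{lattice} in $\cL(A)$ is an object $M\in\Vect^\varphi(U_A)$ with a Frobenius equivariant isomorphism $M\otimes A_\et\simeq\cL(A)$.
Two lattices \emph{agree} if the identity of $\cL(A)$ comes from an isomorphism of vector bundles between them.

\begin{proposition}\label{descent}
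Let $X$ be small.
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item The functor $\cE\mapsto\cE_\et$ is faithful.
A map $\cE_\et\to\cE'_\et$ comes from a map $\cE\to\cE'$ if its value at $\bA$ comes from a map of vector bundles $\cE(\bA)\to\cE'(\bA)$.
\item Let $\cL$ be a Laurent $F$-crystal and $M$ a lattice in $\cL(\bA)$.
Suppose that $f_1^*M$ and $f_2^*M$ agree for all pairs of maps $f_1,f_2\colon\bA\to A$ to a transversal prism in $X_\Prism$.
Then $\cL\simeq\cE_\et$ for some $\cE\in\Vect^{\an,\varphi}(X_\Prism)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By \ref{D1}, \ref{D2} and Lemma~\ref{cover}, both kinds of $F$-crystals are the same as descent data on the \v Cech nerve of $\Ainf(\widetilde S)$, whose terms are transversal.
Faithfulness follows from \eqref{injective}.
Now pull the given map, or the given lattice, back along $\bA\to\Ainf(\widetilde S)$.
In (ii), the hypothesis provides a gluing isomorphism that extends the one of $\cL$.
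It remains to check the cocycle condition and the compatibilities with gluing isomorphisms and Frobenius.
These identities hold for the Laurent $F$-crystals, so they hold by \eqref{injective}.
\end{proof}

\subsection{Realization functors}
The equivalence of \cite[Cor.~3.8]{BS23} has the following description.
Let $\cL$ correspond to $L$, let $\Spa(S[1/p],S)$ be an affinoid perfectoid on which $L$ is trivial, and let $A=\Ainf(S)$.
Then the sections of $L$ on it are naturally $\cL(A)^{\varphi=1}$, and a basis of $L$ is an $A_\et$-basis of $\cL(A)$.

\begin{lemma}\label{trivialize}
Let $S$ be a $p$-torsionfree perfectoid $\cO_C$-algebra, let $A=\Ainf(S)$, and let $M\in\Vect^\varphi(U_A)$.
Every Frobenius invariant basis of $M\otimes A_\et$ is an $A[1/\nu]$-basis of the submodule $M[1/\nu]$.
\end{lemma}
\begin{proof}
It suffices to show that every invariant $v\in M\otimes A_\et$ lies in $M[1/\nu]$, since this also applies to $M^\vee$ and the dual basis.
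As $U_A$ is quasi-affine, $M^\vee$ is generated by global sections $e_1,\dots,e_r$.
For large $h$ we can write $\xi^h\varphi(e_i)=\sum_ja_{ij}e_j$ with $a_{ij}\in A$.
By \eqref{relations}, the vector $y=(\nu^h\langle e_i,v\rangle)_i$ satisfies
\[
\varphi(y)=(a_{ij})\,y .
\]
Its entries lie in $A_\et=W(S^\flat\otimes_{\cO_C^\flat}C^\flat)$.

Fix $m\ge1$ and work modulo $p^m$.
There is a pseudo-uniformizer $\varpi\in\cO_C^\flat$ such that $[\varpi]y$ has entries in $A/p^m$.
Since $\varphi([\varpi^{1/p}]y)=(a_{ij})[\varpi]y$ and $\varphi$ is bijective on $A$ and on $A_\et$, the same is true of $[\varpi^{1/p}]y$.
By induction it is true of $[\varpi^{1/p^l}]y$ for all $l$.
The Teichm\"uller coefficients of $\nu$ lie in the maximal ideal of $\cO_C^\flat$, so some $[\varpi^{1/p^l}]$ divides $\nu$ modulo $p^m$.
Thus $\nu y$ has entries in $A/p^m$.

As $m$ was arbitrary, $\nu^{h+1}\langle e_i,v\rangle\in A$ for all $i$.
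Therefore $v\in M[1/\nu]$.
\end{proof}

\begin{construction}[Crystalline realization]\label{realization}
Let $\cE\in\Vect^{\an,\varphi}(X_\Prism)$ and $L=T(\cE)$.
If $P$ is a $\delta$-thickening, the Frobenius of $P/p$ factors through a map $P/J\to P/p$.
This makes $(P,(p))$ a prism over $X$.
By Lemma~\ref{delta}, there is an $F$-isocrystal $D$ with $D(P)=\cE(P,(p))$.

Let $A$ be a transversal prism over a small open.
Then $\varphi\colon(A,I)\to(A_\crys,(p))$ is a map of prisms over $X$, so $D(A_\crys)=\varphi^*\cE(A)\otimes A_\crys[1/p]$.
Composing with $\varphi_\cE$ gives an isomorphism, natural in $A$,
\begin{equation}\label{beta}
D(B_A)\simeq\cE(A)\otimes B_A .
\end{equation}

Now let $A=\Ainf(S)$ come from an object of our basis of the pro-\'etale site on which $L$ is trivial.
By Lemma~\ref{trivialize}, a basis of $L$ is a basis of $\cE(A)[1/\nu]$.
Pull back along $\varphi\colon A[1/\nu]\to A_\crys[1/t]$.
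The result is natural in $S$, so we obtain a Frobenius equivariant isomorphism
\[
c\colon\BB_\crys(D)\xrightarrow{\ \sim\ }L\otimes\BB_\crys,\qquad c^{-1}(v)=\varphi^*v\quad\text{for }v\in L .
\]
As $v$ is Frobenius invariant, \eqref{beta} sends $c^{-1}(v)$ to $v$.
\end{construction}

\begin{theorem}\label{crystalline}
The \'etale realization of an analytic prismatic $F$-crystal $\cE$ is crystalline.
\end{theorem}
\begin{proof}
Keep the notation of Construction~\ref{realization}.
For transversal $A$, we use \eqref{beta} to define
\[
\Lambda(A)=\cE(A)\otimes B_\dR^+(A)\subset D_\dR(A).
\]
This is compatible with base change.
Since $\nu$ is a unit in $\BB_\dR^+$, the map $c$ carries $\Lambda$ onto $L\otimes\BB_\dR^+$.
So we must find a filtration on $D$ with $\Fil^0\BB_\dR(D)=\Lambda$.
There is at most one, because $\Fil^jV$ must consist of the $v$ with $v\otimes1\in t^j\Lambda$.
We may therefore assume that $X$ is small, and it suffices to arrange $\Fil^0D_\dR(\bA)=\Lambda(\bA)$.

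Consider the transversal prism $\fS=R_0[[u]]$ over $X$, with $\varphi(u)=u^p$ and $I=(E(u))$.
Put $w=u-\pi$.
Then $B_\dR^+(\fS)=R[1/p][[w]]$, and $D_\dR(\fS)=V((w))$ by \eqref{evaluate}.
Write $\Lambda_0=\Lambda(\fS)$.

\emph{Step 1: $\Lambda_0$ is stable under $w\,d/dw$ and under each $w\nabla_i$.}
Put $x_0=u$, and consider the operators $N_0=u\,d/dw$ and $N_i=x_i\nabla_i$ for $i\ge1$.
Compatible $p$-power roots of $\pi,x_1,\dots,x_n$ in $\bS$ give a map $\iota\colon\fS\to\bA$ of prisms over $X$ that sends $x_0,\dots,x_n$ to Teichm\"uller lifts.
For $0\le i\le n$ and $a\in\ZZ$, let $\iota_{i,a}$ be the map obtained by multiplying $\iota(x_i)$ by $[\epsilon]^a=\exp(at)$.
It is again a map of prisms over $X$.

Choose $h$ with $w^h\Lambda_0\subset V[[w]]$, and let $\lambda\in w^h\Lambda_0$.
Taylor's formula \eqref{taylor} in logarithmic form gives
\[
\sum_{m\ge0}\frac{(at)^m}{m!}\,\iota(N_i^m\lambda)=\iota_{i,a}(\lambda)\in t^h\Lambda(\bA).
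\]
Modulo $t^h\Lambda(\bA)$, the left side is a polynomial in $a$ with coefficients in a $\QQ_p$-vector space.
It vanishes on $\ZZ$, so its linear coefficient $t\,\iota(N_i\lambda)$ lies in $t^h\Lambda(\bA)$.
The elements $t$ and $\iota(w)$ generate the same ideal of $B_\dR^+(\bA)$, so $\iota(wN_i\lambda)\in w^h\Lambda_0\otimes B_\dR^+(\bA)$.
Now $\Lambda_0$ is finite projective and $R[1/p]\to\bS[1/p]$ is injective.
Hence $wN_i\lambda\in w^h\Lambda_0$.
This proves the claim, since $x_0,\dots,x_n$ are units in $R[1/p][[w]]$.

\emph{Step 2: the filtration.}
Put $\Fil^jV=\{v\in V: w^{-j}v\in\Lambda_0\}$, a decreasing filtration.
For large $h$ we have $w^hV[[w]]\subset\Lambda_0\subset w^{-h}V[[w]]$.
The operator $w\,d/dw$ acts on the summands $w^jV$ of $w^{-h}V[[w]]/w^hV[[w]]$ by distinct integers.
By Step~1, it follows that
\[
\Lambda_0=\sum_jw^{-j}\Fil^jV[[w]].
\]
Thus $\bigoplus_j\Fil^jV/\Fil^{j+1}V\simeq\Lambda_0/w\Lambda_0$ is projective, so the $\Fil^jV$ are subbundles.
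Stability under $w\nabla_i$ says that $\nabla_i(\Fil^jV)\subset\Fil^{j-1}V$.
The displayed formula now reads $\Lambda(\fS)=\Fil^0D_\dR(\fS)$, and we conclude by base change along $\iota$.
\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{main}}{Theorem A}}\label{sec4}

By Theorem~\ref{crystalline}, the functor $T$ takes values in crystalline local systems.
Analytic prismatic $F$-crystals and local systems glue along open covers of $X$.
So full faithfulness is a local question, and once it is known, so is essential surjectivity.
From now on $X=\Spf R$ is small, and we use the notation of Construction~\ref{universal}.

\subsection{Full faithfulness}
Let $Z$ be the set of $\cO_{\overline K}$-algebra maps $\overline R\to\cO_{\overline K}$.
Each $z\in Z$ makes $\Ainf$ a prism over $X$ and induces a map $z\colon\bA\to\Ainf$ that fixes $\nu$.

\begin{lemma}\label{points}
The map $\bA[1/p]/\nu\to\prod_{z\in Z}\Ainf[1/p]/\nu$ is injective.
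\end{lemma}
\begin{proof}
The rings $\bA/\nu$ and $\Ainf/\nu$ are $p$-torsionfree and $p$-complete.
So it suffices to prove that $\bA/(p,\nu)\to\prod_z\Ainf/(p,\nu)$ is injective.
Since $(p,\nu)=(\xi,\nu)$, this is the map
\[
\overline R/(\zeta_p-1)\to\prod_z\cO_{\overline K}/(\zeta_p-1).
\]
If $f$ represents an element of its kernel, then $f/(\zeta_p-1)$ has supremum norm at most $1$ in an affinoid algebra finite over $R[1/p]$.
It is therefore integral over $R$ \cite[\S6.2.3, \S6.3.4]{BGR84}, and so it lies in $\overline R$.
\end{proof}

\begin{theorem}\label{ff}
The functor $T$ is fully faithful.
\end{theorem}
\begin{proof}
By Proposition~\ref{descent}(i) and passage to internal homs, it suffices to prove the following.
Let $\cE\in\Vect^{\an,\varphi}(X_\Prism)$, $L=T(\cE)$ and $M=\cE(\bA)$.
Then every $v\in\bL^G$ is a section of $M$ on $U_\bA$.
We have $v\in M[1/\nu]$ by Lemma~\ref{trivialize}, so it remains to show that $v\in M[1/p]$.

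Let $D$ and $c$ be as in Construction~\ref{realization}, and let $z\in Z$.
There is a finite extension $K'/K$ with $z(R)\subset\cO_{K'}$.
Applying \eqref{evaluate} over $\cO_{K'}$ gives a $G_{K'}$-equivariant identification
\[
D(\mathrm{A}_\crys)[1/t]=D_z\otimes_{K_0'}\mathrm{B}_\crys,
\]
where $D_z$ is the fiber of $D$ at the residue field of $K'$.
For $\sigma\in G_{K'}$ we have $\sigma z=zg$ for some $g\in G$.
Since $c^{-1}(v)$ is $G$-invariant, its image under $z$ is $G_{K'}$-invariant.
By Fontaine's formula $\mathrm{B}_\crys^{G_{K'}}=K_0'$ \cite{Fon94}, this image lies in $D_z$.
So by \eqref{beta}, the element $z(v)\in z^*M\otimes B_{\Ainf}[1/\nu]$ lies in $z^*M\otimes B_{\Ainf}$.

Suppose now that $\nu^hv\in M[1/p]$ for some $h\ge1$.
For each $z$, this element maps to zero in
\[
z^*M\otimes B_{\Ainf}/\nu=z^*M\otimes\Ainf[1/p]/\nu,
\]
where the equality is Lemma~\ref{divisors}(ii).
As $M[1/p]$ is finite projective, Lemma~\ref{points} gives $\nu^hv\in\nu M[1/p]$.
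Thus $\nu^{h-1}v\in M[1/p]$, and we conclude by descending induction on $h$.
\end{proof}

\subsection{Essential surjectivity}
Let $L$ be a crystalline local system, with $D$ and $c$ as in Definition~\ref{def-crys}.
Let $\cL$ be its Laurent $F$-crystal.
By \eqref{relations}, $t$ is invertible in $B_\bA[1/\nu]$.
So we have two isomorphisms, both compatible with $G$ and with Frobenius:
\[
c\colon D(B_\bA)[1/\nu]\xrightarrow{\ \sim\ }\bL\otimes B_\bA[1/\nu],\qquad
\tau\colon\cL(\bA)\xrightarrow{\ \sim\ }\bL\otimes\bA_\et .
\]

\begin{construction}\label{bundle}
By Lemmas~\ref{glue} and~\ref{divisors}(ii), the modules $\bL\otimes\bA[1/p\nu]$ and $D(B_\bA)$ glue along $c$ to a finite projective $\bA[1/p]$-module.
Gluing it to $\bL\otimes\bA[1/\nu]$ over $\Spec\bA[1/p\nu]$ gives a vector bundle $M$ on $U_\bA$ with
\[
M[1/\nu]=\bL\otimes\bA[1/\nu],\qquad M\otimes B_\bA=D(B_\bA).
\]

Since $\varphi(\nu)=\xi\nu$, both $\varphi^*M$ and $M$ restrict to $\bL\otimes\bA[1/\xi\nu]$ on $\Spec\bA[1/\xi\nu]$.
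We define $\varphi_M$ there to be the identity.
Because $c$ is Frobenius equivariant, this map coincides over $B_\bA[1/\nu]$ with the isomorphism $\varphi^*D(B_\bA)\simeq D(B_\bA)$.
The map $\bA[1/p\xi]\to B_\bA$ is also an isomorphism along $\nu$.
By Lemma~\ref{glue}, $\varphi_M$ therefore extends to an isomorphism on $\Spec\bA[1/\xi\nu]\cup\Spec\bA[1/p\xi]=\Spec\bA[1/\xi]$.
Via $\tau$, the pair $(M,\varphi_M)$ is a lattice in $\cL(\bA)$.
\end{construction}

By Proposition~\ref{descent}(ii), the next statement completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{agree}
Let $f_1,f_2\colon\bA\to A$ be two maps to a transversal prism in $X_\Prism$.
Then the lattices $f_1^*M$ and $f_2^*M$ in $\cL(A)$ agree.
\end{theorem}
\begin{proof}
Write $\nu_i,\xi_i,c_i,\tau_i,M_i$ for the base changes of $\nu,\xi,c,\tau,M$ along $f_i$.
The modules $D(B_A)$ and $\cL(A)$ do not depend on $i$.
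After choosing a basis of $\bL$, of rank $r$ say, we thus obtain two Frobenius invariant matrices
\[
\gamma=c_2c_1^{-1}\in\GL_r\bigl(B_A[1/\nu_1\nu_2]\bigr),\qquad \rho=\tau_2\tau_1^{-1}\in\GL_r(A_\et).
\]
We must show that $\rho$ comes from an isomorphism $M_1\to M_2$.
By Lemma~\ref{divisors}, the ring $A[1/p\nu_1\nu_2]$ is a subring of both $B_A[1/\nu_1\nu_2]$ and $A_\et[1/p]$.

\emph{Step 1: $\gamma$ has entries in $A[1/p\nu_1\nu_2]$.}
Let $a$ be an entry, and choose $h\ge0$ with $y=(\nu_1\nu_2)^ha\in B_A$.
Then $\varphi(y)=(\xi_1\xi_2)^hy$.
By Construction~\ref{fil}, both $c_1$ and $c_2$ carry $\Fil^0D_\dR(A)$ onto $\bL\otimes B_\dR^+(A)$.
So $y$ maps into $B_\dR^+(A)$, and Lemma~\ref{divisors}(i) gives $y\in A_{\max}[1/p]$.
Then $y\in A[1/p]$ by Lemma~\ref{frobenius}.
The equation for $y$ shows that $a$ is also Frobenius invariant as an element of $A_\et[1/p]$.

\emph{Step 2: $\gamma=\rho$ as matrices over $A_\et[1/p]$.}
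Both matrices are compatible with composing $f_1$ and $f_2$ with a map of transversal prisms $A\to A'$.
For the pair $(g,\mathrm{id})\colon\bA\to\bA$ with $g\in G$, both are the matrix of $g$ on $\bL$, by the $G$-equivariance of $c$ and $\tau$.
Hence $\gamma=\rho$ whenever $f_1=f_2\circ g$.

Suppose that $\gamma-\rho$ has a nonzero entry.
Multiplying it by a power of $p$, we obtain a Frobenius invariant $b\in A_\et$ whose image $\bar b\in(A/p)[1/d]$ is nonzero, where $I=(d)$.
The ring $(A/p)[1/d]$ is a Banach ring for the $d$-adic norm, with unit ball $A/p$.
Since $\bar b^p=\bar b$, the spectral radius of $\bar b$ is $1$.
The spectral radius is attained by a bounded multiplicative seminorm \cite[Thm.~1.3.1]{Ber90}.
So there are a complete algebraically closed nonarchimedean field $F$ and a map $A/p\to\cO_F$ that sends $d$ to a pseudo-uniformizer, such that $\bar b$ has nonzero image in $F$.

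By the universal property of Witt vectors, this map lifts to a $\delta$-map $A\to A'=W(\cO_F)$.
Then $(A',(d))$ is the transversal prism of the valuation ring $A'/d$ of an untilt of $F$.
The two composites $\bA\to A'$ are determined by their reductions $\bS\to A'/d$, and these differ by an element of $G$.
So $\gamma$ and $\rho$ have the same image over $A'_\et[1/p]=W(F)[1/p]$.
But $b$ has nonzero image in $W(F)$, a contradiction.

\emph{Step 3: conclusion.}
The $p$-torsionfree rings $A[1/\nu_1\nu_2]\subset A_\et$ have the same reduction modulo $p$.
Hence
\[
A[1/p\nu_1\nu_2]\cap A_\et=A[1/\nu_1\nu_2].
\]
By Steps 1 and 2, applied also with $f_1$ and $f_2$ exchanged, $\gamma=\rho$ lies in $\GL_r(A[1/\nu_1\nu_2])$.
It thus defines an isomorphism $M_1[1/\nu_1\nu_2]\to M_2[1/\nu_1\nu_2]$.
By the definition of $\gamma$, this isomorphism coincides over $B_A[1/\nu_1\nu_2]$ with the identification
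\[
M_1\otimes B_A=D(B_A)=M_2\otimes B_A .
\]
By Lemma~\ref{divisors}(ii), the map $A[1/p]\to B_A$ is an isomorphism along $\nu_1$ and along $\nu_2$, hence along $\nu_1\nu_2$.
So Lemma~\ref{glue} extends our isomorphism over $\Spec A[1/p]$.
It is then defined on all of $U_A=\Spec A[1/\nu_1\nu_2]\cup\Spec A[1/p]$.
\end{proof}

\end{document}
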